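\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\Adm}{{\rm Adm}}
\newcommand{\im}{{\rm Im}\,}
\newcommand{\re}{{\rm Re}\,}
\newcommand{\head}[1]{\bigskip\begin{center}{\bf\large #1}\end{center}}
\newcommand{\stat}[1]{\par\medskip\noindent{\bf #1}}

\title{An elementary approach to majorants \\
of functions with prescribed poles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\sloppy
\noindent
{\bf Abstract.}
Baranov, Borichev and Havin found how fast a function in a model subspace
$K_B$ can decay on the real line when the zeros of the Blaschke product $B$
lie in a half-strip. We give short proofs of their theorems. The restrictions
on the decay come from a power change of variable, and the rapidly
decaying functions are explicit infinite products. For the zeros
$n^\beta+i$ we also correct one of the limit exponents in their preprint
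and settle an endpoint case left open there.

\head{Introduction}

Let $H^2$ be the Hardy space in the upper half-plane $\mathbb{C}^+$, let $B$
be an inner function, and put $K_B=H^2\ominus BH^2$. For a measurable
$w\ge0$ we write $w\in\Adm(B)$, and call $w$ {\it admissible}, if
$|f|\le w$ a.e. on $\mathbb{R}$ for some nonzero $f\in K_B$. Requiring this
inequality only on the positive or only on the negative semiaxis gives the
classes $\Adm_+(B)$ and $\Adm_-(B)$. Throughout, $\Omega=-\log w$.
\smallskip

For $B(z)=e^{iaz}$ admissibility is the subject of the Beurling--Malliavin
theorem \cite{bm}. Other inner functions were taken up by Havin and Mashreghi
\cite{hm1,hm2}. Baranov, Borichev and Havin \cite{bbh} discovered that for the
Blaschke product with zeros $n+i$, $n\in\mathbb{N}$, the role of the
logarithmic integral passes to $\int_1^\infty t^{-3/2}\Omega(t)\,dt$. They also
showed that for the zeros $n^\beta+i$ the best exponent of decay stays equal to
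$1/2$ for all $\beta\in[2/3,2]$. These results are surveyed in \cite{survey}.
Further admissibility conditions may be found in \cite{belov,berg}, but we
know of no proof of these theorems other than the original one.
\smallskip

That proof obtains small functions from Koosis' theorem on analytic
quasianalyticity \cite{ko} and from the representation of mainly increasing
functions by Hilbert transforms \cite{hm2,bh}. In the opposite direction it
estimates $B$ and the elements of $K_B$ outside a half-strip and applies a
Christoffel--Schwarz map.
\smallskip

We replace these tools by two observations. First, the poles need not be cut
out of the domain. We work in a sector which contains them all and cancel them
by the Blaschke product of the sector. The result is an $H^2$ function, so no
growth estimates are required. Second, a small function can be written down
directly. We {\it choose} a sparse, regularly spaced subsequence of the given
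poles and divide a suitable numerator by its canonical product. Thus there is
no need to transfer majorants from one model subspace to another.
\smallskip

Several ingredients are borrowed. Passing conformally to a half-plane and using
the logarithmic integral there is the idea of \cite[\S3]{bbh}. The Blaschke
condition in a slit plane is familiar from Akhiezer's criterion for the density
of rational functions with given poles \cite{akh}. Reciprocals of canonical
products serve as majorants in \cite{hm1} and \cite[\S\S4,\,5]{bbh}, and we
estimate such products by the classical computation (see \cite{lev}). The
product of sines in Lemma 3.3 is the standard one of Ingham \cite{ing}.
\smallskip

We write $\Omega^+=\max(\Omega,0)$ and denote the lower half-plane by
$\mathbb{C}^-$. The positive constants $c$, $C$ may vary from line to line.

\head{\S 1. Main results}

Let $B$ be a Blaschke product whose zeros $z_n=x_n+iy_n$, $n\in\mathbb{N}$,
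listed with multiplicities, lie in a half-strip:
\begin{equation}
\label{strip}
0\le x_1\le x_2\le\dots,\qquad 0<\delta\le y_n\le M.
\end{equation}
The Blaschke condition then reads $\sum_n|z_n|^{-2}<\infty$.

\stat{Theorem 1.1.} {\it Suppose that (\ref{strip}) holds and that
\begin{equation}
\label{hyp}
\sum_n|z_n|^{-3/2}<\infty,\qquad \sqrt{x_{n+1}}-\sqrt{x_n}\to0 .
\end{equation}

1. Every $w\in\Adm_+(B)$ satisfies
\begin{equation}
\label{int}
\int_1^\infty t^{-3/2}\,\Omega^+(t)\,dt<\infty .
\end{equation}
If $\Omega(t)/|t|^{1/2}\to+\infty$ as $t\to-\infty$, then
$w\notin\Adm_-(B)$.

2. Let $w$ be a positive nonincreasing function on $[0,\infty)$ satisfying
(\ref{int}), and let $A\ge0$. Then there is a nonzero $f\in K_B$ with
$$
|f(t)|\le w(t),\qquad |f(-t)|\le w(t)\,e^{-A\sqrt t},\qquad t\ge0 .
$$}

Conditions (\ref{hyp}) hold for $z_n=n+i$. More generally, they hold if each
sufficiently long interval $I\subset(0,\infty)$ contains between $c|I|$ and
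$C|I|$ of the points $x_n$. So Theorem 1.1 contains Theorems 1.1, 1.2 and 1.3
of \cite{bbh}. (All numbers refer to the arXiv text of May 2006.)
\smallskip

For $\beta>1/2$ let $B_\beta$ have the zeros $n^\beta+i$, $n\in\mathbb{N}$, and
put $w_\alpha(x)=\exp(-|x|^\alpha)$. Denote by $\alpha(\beta)$ the supremum of
those $\alpha\in(0,1)$ for which $w_\alpha\in\Adm(B_\beta)$, and define
$\alpha_\pm(\beta)$ in the same way from $\Adm_\pm(B_\beta)$.

\stat{Theorem 1.2.} {\it We have
\begin{equation}
\label{exp}
\alpha(\beta)=\alpha_+(\beta)=\alpha_-(\beta)=
\begin{cases}
1/\beta, & \beta>2,\\
1/2, & 2/3\le\beta\le2,\\
1/\beta-1, & 1/2<\beta<2/3.
\end{cases}
\end{equation}
If $1/2<\beta\le2/3$, then $w_{\alpha(\beta)}$ itself belongs to
$\Adm(B_\beta)$.}

\stat{Remarks.}
1. Formula (\ref{exp}) is Theorem 1.4 of \cite{bbh} with one change. The
preprint asserts that $\alpha_-(\beta)=1$ for $1/2<\beta<1$, and Lemma 2.1
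below shows that this is false. The argument given there uses a weight $w$
which, for exponents above $1/2$, grows faster than any power on the positive
semiaxis. For such a weight the requirement $mw\in L^2$ of the criterion
\cite[Theorem 2.1]{bbh} is not secured. We have not compared the preprint with
the journal version, and we claim no priority for the correction.
\smallskip

2. The last assertion of Theorem 1.2 answers the question in the first remark
after \cite[Theorem 1.4]{bbh}.
\medskip

The remaining theorem of \cite[\S1]{bbh}, numbered 1.5 there, concerns a
different configuration of zeros. We include it because our products give its
first part at once.

\stat{Theorem 1.3.} {\it Let $Y\ge0$ be an even function, nondecreasing on
$[0,\infty)$, and let $B$ have the zeros $z_n=n+iy_n$, $n\in\mathbb{Z}$, where
$y_n=e^{-Y(n)}$.

1. If $\sum_{n\ge1}n^{-2}Y(n)<\infty$, then $\Adm(B)$ contains every even $w$
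which is nonincreasing on $[0,\infty)$ and satisfies
$\int_1^\infty t^{-2}\Omega^+(t)\,dt<\infty$.

2. If this series diverges and $Y(e^s)$ is convex in $s$, then no nonzero
$f\in K_B$ decays faster than every power at $+\infty$.}
\medskip

In \S2 we prove the lemma which gives all the negative assertions of Theorems
1.1 and 1.2. The three theorems are then proved in \S\S3--5.

\head{\S 2. A general necessary condition}

We use the following standard facts (see \cite{gar,nik}).
\smallskip

(a) $K_B=\{f\in H^2:\ B\overline f\in H^2\}$. For a Blaschke product with
$|z_n|\to\infty$, the rational functions which vanish at infinity and have
their poles among the $\overline z_n$ (multiplicities counted) form a dense
subset of $K_B$. Every $f\in K_B$ is meromorphic in $\mathbb{C}$ with poles
among the $\overline z_n$. Convergence in $K_B$ implies convergence at each
nonreal point other than the $\overline z_n$.
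\smallskip

(b) If $L$ is a ray in the closed upper half-plane, then
$\int_L|f|^2|dz|\le C\|f\|_2^2$ for $f\in H^2$, since length on $L$ is a
Carleson measure.
\smallskip

(c) If $g\in H^2$ is nonzero and $0<\theta<\pi$, then
$$
\int_{\mathbb{R}}\frac{\big|\log|g(t)|\big|}{1+t^2}\,dt<\infty,
\qquad
\limsup_{r\to\infty}\frac{\log|g(re^{i\theta})|}{r}>-\infty .
$$
To recall the second assertion, suppose that it fails. For each $N>0$ the
function $g(z)e^{-iN(z-i)}$ has exponential type in $\im z\ge1$ and is bounded
on the line $\im z=1$ and on the ray $\arg z=\theta$. By the
Phragm\'en--Lindel\"of principle in the two resulting angles it is bounded,
hence bounded by $\sup_{\im z=1}|g|$. Letting $N\to\infty$ gives $g=0$.

\stat{Lemma 2.1.} {\it Suppose that (\ref{strip}) holds and that either
$$
\tfrac12\le\gamma<1,\quad \sum_n|z_n|^{-1-\gamma}<\infty,
\qquad\mbox{or}\qquad
0<\gamma<\tfrac12,\quad \sum_n|z_n|^{-\gamma}<\infty .
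$$
Put $\epsilon=1$ if $\sin(\pi/\gamma)\le0$ (in particular, if $\gamma\ge1/2$),
and $\epsilon=-1$ otherwise. Then every nonzero $f\in K_B$ satisfies
\begin{equation}
\label{nec}
\int_1^\infty\frac{\big|\log|f(\epsilon t)|\big|}{t^{1+\gamma}}\,dt<\infty,
\qquad
\limsup_{t\to+\infty}\frac{\log|f(-\epsilon t)|}{t^\gamma}>-\infty .
\end{equation}}

\stat{Proof.} Let $p=1/\gamma$ and $\psi(\zeta)=\epsilon\zeta^p$,
$-\pi\le\arg\zeta\le0$. (For Theorem 1.1 we only need $\psi(\zeta)=\zeta^2$.)
By the choice of $\epsilon$, the function $\psi$ maps the two real semiaxes
onto rays $L_1$, $L_2$ in the closed upper half-plane.

The solutions $\zeta\in\mathbb{C}^-$ of $\psi(\zeta)=\overline z_n$ have
modulus $|z_n|^\gamma$, and there are at most $p$ of them. If $\gamma\ge1/2$,
there is just one, and $|\arg\zeta|=\gamma\arg z_n\le C/|z_n|$. In both cases
the hypothesis gives
$$
\sum\frac{|\im\zeta|}{|\zeta|^2}=\sum\frac{|\sin\arg\zeta|}{|\zeta|}<\infty,
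$$
where the sums run over all $n$ and all solutions. Let $b$ be the Blaschke
product in $\mathbb{C}^-$ with these zeros. For $f\in K_B$ the function
$$
Tf(\zeta)=\zeta^{(p-1)/2}\,b(\zeta)\,f(\psi(\zeta))
$$
is analytic in $\mathbb{C}^-$. If $f$ is rational, then $Tf$ is bounded and is
$O(1/|\zeta|)$ at infinity. So $Tf\in H^2(\mathbb{C}^-)$ and, by (b),
$$
\|Tf\|_2^2=\gamma\int_{L_1}|f|^2|dz|+\gamma\int_{L_2}|f|^2|dz|
\le C\|f\|_2^2 .
$$
Approximating by rational functions as in (a), we conclude that
$Tf\in H^2(\mathbb{C}^-)$ for all $f\in K_B$. For $r>0$ we have
$$
|Tf(r)|=r^{(p-1)/2}|f(\epsilon r^p)|,\qquad
|Tf(re^{-i\pi\gamma})|\le r^{(p-1)/2}|f(-\epsilon r^p)|.
$$
Now apply (c) in $\mathbb{C}^-$ and put $t=r^p$. $\bigcirc$

\head{\S 3. Proof of Theorem 1.1}

For a set $S$ of indices let
$B^S(z)=\prod_{n\in S}\frac{1-z/z_n}{1-z/\overline z_n}$ be the corresponding
divisor of $B$.

\stat{Lemma 3.1.} {\it Let $f$ be analytic in the closed upper half-plane, with
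$|f(z)|\le C/(1+|z|)$ there. If $f=B^S\overline f$ on $\mathbb{R}$ for some
$S$, then $f\in K_B$.}

\stat{Proof.} We have $f\in H^2$ and $B\overline f=(B/B^S)f\in H^2$.
$\bigcirc$
\medskip

The identity $f=B^S\overline f$ holds whenever $f=F/E$, where $F$ is real on
$\mathbb{R}$ and
\begin{equation}
\label{E}
E(z)=\prod_{n\in S}\Big(1-\frac z{\overline z_n}\Big).
\end{equation}
The next two lemmas provide the denominator and the numerator. For
$z=re^{i\theta}$, $0\le\theta\le\pi$, put
$$
h_\gamma(z)=\re(-z)^\gamma=r^\gamma\cos\gamma(\pi-\theta).
$$
Note that $h_{1/2}(z)=|\im\sqrt z|$.

\stat{Lemma 3.2.} {\it Suppose that (\ref{strip}) holds, $0<\gamma<1$, and
$x_{n+1}^\gamma-x_n^\gamma\to0$. Let $A>0$ and $a=\pi^{-1}A\sin\pi\gamma$. Then
there is a set $S$ with ${\rm card}\{n\in S:x_n\le t\}=at^\gamma+O(1)$ for
which the product (\ref{E}) satisfies
$$
|E(z)|\ge c\,(1+|z|)\,e^{Ah_\gamma(z)},\qquad \im z\ge0 .
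$$}

\stat{Proof.} For each large integer $k$ the interval $[k,k+1)$ contains at
least two terms of the sequence $ax_n^\gamma$. Select one of them. We get a set
$S_0$ of indices with infinite complement. Its counting function
$\nu(t)={\rm card}\{n\in S_0:x_n\le t\}$ satisfies
$|\nu(t)-at^\gamma|\le C\min(1,t^\gamma)$.

Let $\im z\ge0$ and $\zeta=z+i\delta$. Integration by parts and Euler's
integral give
$$
\sum_{n\in S_0}\log\Big(1-\frac\zeta{x_n}\Big)
=\int_0^\infty\frac{-\zeta\,\nu(t)}{t(t-\zeta)}\,dt,
\qquad
A(-\zeta)^\gamma=\int_0^\infty\frac{-\zeta\,at^\gamma}{t(t-\zeta)}\,dt .
$$
These integrals differ by $O(\log(2+|z|))$. Indeed, the kernel
$|\zeta|/(t|t-\zeta|)$ is at most $1/t+1/|t-\zeta|$ for $t\le2|\zeta|$ and at
most $2|\zeta|/t^2$ for $t>2|\zeta|$, while $\im\zeta\ge\delta$. Furthermore,
$$
h_\gamma(\zeta)=h_\gamma(z)+O(1),\qquad
|\overline z_n-z|\ge|x_n-\zeta|,\qquad
\prod_{n\in S_0}\frac{x_n}{|z_n|}>0 .
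$$
Therefore, for some positive integer $N$,
$$
\prod_{n\in S_0}\Big|1-\frac z{\overline z_n}\Big|
\ge c\prod_{n\in S_0}\Big|1-\frac\zeta{x_n}\Big|
\ge c\,(1+|z|)^{-N}e^{Ah_\gamma(z)} .
$$
To obtain $S$, add $N+1$ new indices to $S_0$. Each of them contributes a
factor of modulus at least $c(1+|z|)$. $\bigcirc$

\stat{Lemma 3.3.} {\it Let $w$ be a positive nonincreasing function on
$[0,\infty)$ satisfying (\ref{int}). Then there is an entire function $F$, real
on $\mathbb{R}$, such that $F(0)=1$ and
$$
|F(z)|\le C\,w(|z|)\,e^{|\im\sqrt z|},\qquad z\in\mathbb{C}.
$$}

\stat{Proof.} Let $m_j=\lceil\Omega^+(e^{2j+4})\rceil$. Since $\Omega^+$ is
nondecreasing, (\ref{int}) implies that $\sum_{j\ge J}m_je^{-j}\le1$ for some
$J$. Put
$$
F(z)=\prod_{j\ge J}
\bigg(\frac{\sin(e^{-j}\sqrt z)}{e^{-j}\sqrt z}\bigg)^{m_j}.
$$
As $|u^{-1}\sin u|\le e^{|\im u|}\min(1,1/|u|)$, we have
$|F(z)|\le e^{|\im\sqrt z|}$ everywhere. This suffices for $|z|\le e^{2J+2}$.
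If $e^{2j+2}\le|z|\le e^{2j+4}$ with $j\ge J$, then the $j$th term improves the
bound by the factor $e^{-m_j}\le w(|z|)$. $\bigcirc$

\stat{Proof of Theorem 1.1.} Statement 1 follows from (\ref{nec}) with
$\gamma=1/2$, $\epsilon=1$. For Statement 2, take $F$ from Lemma 3.3, and take
$E$ from Lemma 3.2 with $\gamma=1/2$ and with $A+1$ in place of $A$. Then
$$
\bigg|\frac{F(z)}{E(z)}\bigg|\le
\frac{C\,w(|z|)}{1+|z|}\,e^{-A|\im\sqrt z|},\qquad \im z\ge0 .
$$
By Lemma 3.1, $F/E\in K_B$. A constant multiple of $F/E$ is the required
function. $\bigcirc$

\head{\S 4. Zeros of power growth}

When the poles are dense, we gain extra decay by placing a real zero directly
above each unused pole. Put
$$
d_n(z)=\frac{x_n-z}{|z_n|\,(1-z/\overline z_n)},
\qquad\mbox{so that}\qquad
|d_n(z)|=\bigg|\frac{z-x_n}{z-\overline z_n}\bigg| .
$$
Suppose that the $y_n$ are bounded and $\sum_n|z_n|^{-2}<\infty$. Then
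$d_n(z)=1+O(|z_n|^{-2})$ as $|z_n|\to\infty$, uniformly for bounded $z$. Hence
for any set $R$ of indices the product $D=\prod_{n\in R}d_n$ converges to a
nonzero function analytic in the closed upper half-plane, and
\begin{equation}
\label{D}
|D(z)|\le1\quad(\im z\ge0),\qquad
D=B^R\,\overline D\quad\mbox{on }\mathbb{R}.
\end{equation}

\stat{Proof of Theorem 1.2.} Denote the right-hand side of (\ref{exp}) by
$\alpha_0$. Since $\alpha(\beta)\le\alpha_\pm(\beta)$, we need an upper bound
for $\alpha_\pm(\beta)$ and a lower bound for $\alpha(\beta)$.
\smallskip

Lemma 2.1 applies to $B_\beta$ for all $\gamma>\alpha_0$ close to $\alpha_0$.
Indeed, for $\beta>2$ we then have $\gamma<1/2$ and $\beta\gamma>1$, while for
$\beta\le2$ we have $1/2<\gamma<1$ and $\beta(1+\gamma)>1$. If $\alpha>\gamma$,
then (\ref{nec}) excludes the inequality $|f|\le w_\alpha$ on either semiaxis.
Thus $\alpha_\pm(\beta)\le\alpha_0$.
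\smallskip

Lemma 3.2 applies whenever $0<\gamma<1$ and $\beta\gamma<1$. Take
$\gamma<\min(1/2,1/\beta)$ and $A=1/\cos\pi\gamma$. Then
$Ah_\gamma(z)\ge|z|^\gamma$, so $1/E\in K_{B_\beta}$ and $1/|E|\le Cw_\gamma$
on $\mathbb{R}$. This proves (\ref{exp}) for $\beta\ge2/3$.
\smallskip

Finally, let $1/2<\beta\le2/3$ and $\gamma=\alpha_0=1/\beta-1$. Take $S$ and
$E$ from Lemma 3.2 with $A=1$, and put
$$
D=\prod_{n\notin S}d_n,\qquad f=D/E .
$$
For real $x$ we have
$$
-\log|D(x)|=\sum_{n\notin S}q(n^\beta-x),\qquad
q(u)=\tfrac12\log(1+u^{-2})\ge0,\qquad \int_{\mathbb{R}}q=\pi .
$$
Fix a bounded interval $I$ and let $x\to+\infty$. There are
$(|I|/\beta+o(1))x^\gamma$ indices $n$ with $n^\beta-x\in I$, and only $O(1)$
of them belong to $S$. Approximating $q$ from below by step functions, we get
$$
\liminf_{x\to+\infty}\frac{-\log|D(x)|}{x^\gamma}\ge\frac\pi\beta>2 .
$$
So for $x\ge0$ we have $|D(x)|\le Ce^{-2x^\gamma}$ and
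$h_\gamma(x)\ge-x^\gamma$. For $x<0$ we have $|D(x)|\le1$ and
$h_\gamma(x)=|x|^\gamma$. In both cases
$$
|f(x)|\le C\,(1+|x|)^{-1}w_\gamma(x).
$$
The function $(z+i)f(z)$ is thus bounded on $\mathbb{R}$, and it is
$O(e^{|z|^\gamma})$ in $\mathbb{C}^+$ with $\gamma<1$. By the
Phragm\'en--Lindel\"of principle it is bounded in $\mathbb{C}^+$. By (\ref{E})
and (\ref{D}), $f=B^{\mathbb{N}}\overline f$ on $\mathbb{R}$. Lemma 3.1 gives
$f\in K_{B_\beta}$, and so $w_{\alpha_0}\in\Adm(B_\beta)$. $\bigcirc$

\head{\S 5. Zeros approaching the real axis}

\noindent
{\bf Proof of Statement 1 of Theorem 1.3.} The function $v$ defined by
$v(t^2)=w(t)e^{-Y(t+1)}/(1+t)$, $t\ge0$, satisfies the hypotheses of Lemma 3.3.
Let $F$ be the corresponding entire function, and put
$$
f(z)=\frac{F(z^2)}{\sin\pi z}\,D(z),\qquad D=\prod_{n\in\mathbb{Z}}d_n .
$$
For $\im z\ge0$ let $n$ be an integer nearest to $z$, and let
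$\rho=\min(1,|z-n|)$. Then $|\sin\pi z|\ge c\rho\,e^{\pi\im z}$ and
$|D(z)|\le|d_n(z)|\le\rho/y_n\le\rho\,e^{Y(|z|+1)}$. Hence
$|f(z)|\le Cw(|z|)/(1+|z|)$, and $f\in K_B$ by (\ref{D}) and Lemma 3.1.
$\bigcirc$

\stat{Proof of Statement 2 of Theorem 1.3.} Here we follow the route suggested
in the final remark of \cite{bbh}. The sequence $z_n$ satisfies the Carleson
condition. By the Shapiro--Shields theorem (see \cite{nik}), every $f\in K_B$
has the form $f(z)=\sum_nc_n/(z-\overline z_n)$ with
$\sum_n|c_n|^2/y_n<\infty$. Since $\sum n^{-2}Y(n)=\infty$, the slope of the
convex function $Y(e^s)/2$ tends to infinity. In particular, the $c_n$ decay
faster than any power.

Suppose that $f$ decays faster than any power at $+\infty$. Then
$$
z^kf(z)=\sum_n\frac{c_n\overline z_n^{\,k}}{z-\overline z_n},
\qquad k=0,1,\dots,
$$
because the two sides differ by a polynomial which tends to zero along the
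points $m+1/2$, $m\in\mathbb{N}$. For large $r$ let $\lambda$ be the right
derivative of $Y(e^s)/2$ at $s=\log r$, and take $k=\lfloor\lambda\rfloor-2$.
By convexity, $e^{-Y(n)/2}\le e^{-Y(r)/2}(r/n)^\lambda$ for $n\ge1$. Since
$|z_n|\le2\max(1,|n|)$, we obtain, with $C$ independent of $r$,
$$
|f(2r+i)|\le Cr^{-k}\sum_{n\ge1}n^ke^{-Y(n)/2}\le Cr^3e^{-Y(r)/2}.
$$
Thus the logarithmic integral of $f(\cdot+i)\in H^2$ diverges, and $f=0$ by
(c). $\bigcirc$

\end{document}
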